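\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\setcounter{tocdepth}{1}

\title{Isospectral manifolds, regulators, and the Cheeger--M\"uller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two closed manifolds can be isospectral on forms of every degree while the quotient of their regulators is any prescribed positive real number. This answers a question of Bartel and Page. In every dimension other than $4$ and $5$, we determine all the monomials in the regulators that the spectrum fixes up to an algebraic factor: they are the ones supplied by the volume, Poincar\'e duality, and analytic torsion.
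\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real cohomology of a closed Riemannian manifold carries two structures of quite different origin: a lattice, coming from topology, and an inner product, coming from harmonic forms. Comparing them gives one positive number in each degree, the \emph{regulator}. These numbers play an important part in the study of torsion in the homology of arithmetic groups \cite{BV,BSV,CV}. The reason is that the Cheeger--M\"uller theorem expresses their alternating product in terms of torsion homology and the spectrum of the Laplacian.

One would like to know whether the spectrum also controls the regulators one degree at a time, at least up to rational factors. It does so for the isospectral manifolds produced by Sunada's method, and for many of those produced by the method of Vign\'eras. We shall show that in general it does not. Moreover, in dimension at least six there are no multiplicative relations beyond the known ones.

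We recall the question in \S\ref{question} and state the results in \S\ref{results}. In \S\ref{method} we describe the constructions and their sources.

\subsection{Regulators} \label{question}
Let $Y$ be a closed, connected, oriented Riemannian manifold of dimension $n$. Take a basis $\gamma_j$ for $H_i(Y,\Z)$ modulo torsion and an $L^2$-orthonormal basis $\omega_k$ for the harmonic $i$-forms, and put
\[
\Reg_i(Y)=\left|\det\left(\int_{\gamma_j}\omega_k\right)\right|.
\]
Equivalently, if the harmonic forms $\eta_j$ represent a basis for $H^i(Y,\Z)$ modulo torsion, then
\begin{equation} \label{gram}
\Reg_i(Y)^{-2}=\det\big(\langle\eta_j,\eta_k\rangle\big).
\end{equation}
For example, $\Reg_0(Y)=\vol(Y)^{-1/2}$, and $\Reg_1(Y)$ is the volume of the Albanese torus.

Two such manifolds $Y,Y'$ are \emph{$i$-isospectral} if their Hodge Laplacians on $i$-forms have the same eigenvalues with the same multiplicities. We call them \emph{isospectral} if this holds for \emph{every} $i$. Write
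\[
r_i=\Reg_i(Y)/\Reg_i(Y').
\]
For an isospectral pair there are three known constraints on these numbers (see \cite[\S1.2]{BP2}). Weyl's law and Poincar\'e duality give
\begin{equation} \label{duality}
r_0=1,\qquad r_i\,r_{n-i}=1,
\end{equation}
and the theorem of Cheeger and M\"uller \cite{Cheeger,Muller} gives
\begin{equation} \label{CM}
\prod_{i=0}^n r_i^{(-1)^i}=\prod_{i=0}^n\left(\frac{\#H_i(Y,\Z)_{\tors}}{\#H_i(Y',\Z)_{\tors}}\right)^{(-1)^i}\in\Q^*.
\end{equation}
When $n\leq 3$, it follows that every $r_i^2$ is rational.

Bartel and Page proved that $r_i^2$ is rational, in all dimensions and degrees, for pairs obtained from a finite Galois covering by Sunada's construction \cite{BP1}. They later proved the same for Vign\'eras pairs of arithmetic orbifolds, in the absence of certain Hecke characters \cite{BP2}. In \cite[\S1.2]{BP2} they ask what can be said about $r_i$ for general manifolds, and specifically:

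\begin{quote}
If $Y$ and $Y'$ are $i$-isospectral, must $r_i^2$ be rational? If so, which primes can occur in it, and how is it related to the torsion in the $i$th homology of $Y$ and $Y'$?
\end{quote}

\subsection{The theorems} \label{results}
The answer to the first question is negative, even if one assumes isospectrality in all degrees, and even for flat manifolds. We understand $\binom{a}{b}=0$ unless $0\le b\le a$.

\begin{theorem} \label{FlatTheorem}
Let $n\geq 6$. There is a closed, connected, oriented $n$-manifold which, for every real $r>0$, carries two isospectral flat metrics with
\[
r_i=r^{\binom{n-3}{i-1}-\binom{n-3}{i-2}}\qquad(0\le i\le n).
\]
In particular, for each $i\notin\{0,n/2,n\}$, the quotient $r_i$ takes every positive real value.
\end{theorem}

In the excluded degrees $r_i=1$, by \eqref{duality}. The theorem also disposes of the remaining questions. Taking $r$ to be a prime number, we see that any prime can occur in a rational regulator quotient, although the two manifolds are diffeomorphic and so have the same torsion homology.

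It might still happen that some other combination of the $r_i$ is constrained, in the manner of \eqref{CM}. Our main result rules this out. By \eqref{duality}, we need only consider the degrees $1\leq i\leq m$, where $m=\lfloor (n-1)/2\rfloor$.

\begin{theorem} \label{MainTheorem}
Let $n\neq 4,5$, let $e_1,\dots,e_m$ be integers, and put $R=\prod_{i=1}^m r_i^{e_i}$.
\begin{itemize}
\item[(a)] Suppose that all the $e_i$ vanish, or that $n$ is odd and $(-1)^ie_i$ is independent of $i$. Then $R^2$ is rational for every isospectral pair of $n$-manifolds.
\item[(b)] In every other case, there is a closed, connected, oriented $n$-manifold such that $R$ takes every positive real value on pairs of isospectral metrics on that manifold.
\end{itemize}
\end{theorem}

Part (a) merely restates \eqref{duality} and \eqref{CM}; the content is in (b).

\subsection{The method} \label{method}
Both theorems come from two examples in dimension six. Each is a manifold with a family of metrics $g_t$, in which one torus direction is stretched by $t$ and another, of the same dimension, is shrunk by $t$. The harmonic forms are constant along the tori. The deformation acts on them through the exterior algebra of the cotangent space of the torus, and so each regulator is a constant times a power of $t$. We shall arrange that the spectrum is invariant under $t\mapsto 1/t$, although the cohomology treats the two directions unequally.

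The first example (\S\ref{flat}) is built from Tetra and Didi, the flat $3$-manifolds that Doyle and Rossetti \cite{DR} showed to be $0$-isospectral. These are not $1$-isospectral. The point is that the discrepancy cancels on a certain double cover of their product. We check this by the trace computation for flat manifolds used by Miatello and Rossetti \cite{MR}.

The second example (\S\ref{hyperbolic}) is a torus bundle over a surface, whose monodromy group permutes the nontrivial Fourier modes of the fibre freely. Those modes then cannot tell a double cover from two copies of the bundle. The decomposition of the spectrum along monodromy orbits is familiar from the work of Bolsinov, Dullin and Veselov on Sol manifolds \cite{BDV}. The idea of proving isospectrality one Fourier mode at a time is due to Gordon \cite{Gordon}.

Other metric features of cohomology are known to be inaudible. The closest result of this kind is that of DeTurck, Gluck, Gordon and Webb \cite{DGGW}, who showed that the size of an individual homology class can vary in an isospectral deformation of a nilmanifold. Those deformations come from unipotent automorphisms, and so leave the regulators unchanged.

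\subsection{Some problems and questions}
\begin{itemize}
\item[(i)] We do not know whether Theorem \ref{MainTheorem} holds for $n=4$ or $5$. By \eqref{duality} and \eqref{CM}, the only issue in these dimensions is the value of $r_1$. Under the weaker hypothesis of $1$-isospectrality, $r_1$ can be arbitrary when $n=4$; see Remark \ref{four}.
\item[(ii)] Theorem \ref{MainTheorem} treats one monomial at a time. Can all the $r_i$ be prescribed simultaneously, subject only to \eqref{duality} and the rationality in \eqref{CM}?
\item[(iii)] Our examples depend on a continuous parameter. They say nothing about hyperbolic or Vign\'eras manifolds, for which rationality may well hold.
\end{itemize}

\subsection{Notation}
Manifolds called $Y$ or $N$ are closed, connected and oriented. We write $b_i(N)$ for the Betti numbers and $P_N(u)=\sum_i b_i(N)u^i$ for the Poincar\'e polynomial. It is convenient to record the regulator quotients in a polynomial also:
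\[
\rho(Y,Y')=\sum_{i=0}^n(\log r_i)\,u^i\in\R[u].
\]
Poincar\'e duality says that $\rho=\rho(Y,Y')$ satisfies $u^n\rho(1/u)=-\rho(u)$.

\section{Volumes of cohomology lattices}

In this section we compute how regulators behave under two operations: taking a product (\S\ref{products}), and rescaling the fibres of a torus bundle (\S\ref{rescaling}). The main result is Proposition \ref{weights}, which reduces the calculation of regulator quotients to counting dimensions.

\subsection{Products} \label{products}

\begin{lemma} \label{product}
If $Y,Y'$ are isospectral and $N$ is any Riemannian manifold, then $Y\times N$ and $Y'\times N$ are isospectral, and
\[
\rho(Y\times N,\,Y'\times N)=\rho(Y,Y')\cdot P_N(u).
\]
\end{lemma}

\begin{proof}
The products of eigenforms on the two factors form a complete system of eigenforms on the product, and the eigenvalues add. This gives the first assertion.

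By the K\"unneth theorem, $H^k(Y\times N,\Z)$ is, modulo torsion, the sum of the groups $H^i(Y,\Z)\otimes H^j(N,\Z)$ with $i+j=k$. This sum is orthogonal for the harmonic inner product, and the Gram matrix of each summand is the Kronecker product of the Gram matrices of its factors. The usual formula for the volume of a tensor product of lattices (see e.g. \cite[\S9.2]{PV}) now gives
\[
\Reg_k(Y\times N)=\prod_{i+j=k}\Reg_i(Y)^{b_j(N)}\Reg_j(N)^{b_i(Y)}.
\]
Divide by the same formula for $Y'$, and use $b_i(Y)=b_i(Y')$.
\end{proof}

\subsection{Rescaling a pair of tori} \label{rescaling}
Let $(Z,g_Z)$ be a connected, oriented Riemannian manifold, not necessarily compact. Let $T_1=V_1/\Lambda_1$ and $T_2=V_2/\Lambda_2$ be real tori \emph{of the same dimension}, and put $T=T_1\times T_2$. For $\ell=1,2$, let $h_\ell(z)$ be an inner product on $V_\ell$ that depends smoothly on $z\in Z$. For $t>0$ we equip $Z\times T$ with the metric
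\begin{equation} \label{gt}
g_t=g_Z+t^2h_1(z)+t^{-2}h_2(z),
\end{equation}
and write $\Delta_t$ for its Hodge Laplacian. The volume form of $g_t$ does not depend on $t$, and $T$ acts isometrically by translations.

Let $\Gamma$ be a discrete group acting on $Z$ by isometries and on each $T_\ell$ by affine maps, in such a way that the linear part of $\gamma\in\Gamma$ carries $h_\ell(z)$ to $h_\ell(\gamma z)$. We suppose that the diagonal action on $Z\times T$ is free, proper, cocompact and orientation-preserving. Thus $g_t$ descends to the closed manifold
\[
Y=\Gamma\backslash(Z\times T),
\]
and we write $Y_t=(Y,g_t)$. We shall always be in one of two cases:
\begin{itemize}
\item[(I)] $Z$ is a point, so that $Y_t$ is a flat manifold;
\item[(II)] $\Gamma$ acts freely on $Z$, so that $Y$ is a torus bundle over the closed, possibly non-orientable, manifold $X=\Gamma\backslash Z$.
\end{itemize}

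We identify forms on $Y$ with $\Gamma$-invariant forms on $Z\times T$. Call a form \emph{fibrewise constant} if it is invariant under translation by $T$. The fibrewise constant forms on $Z\times T$ make up the space
\[
\bigoplus_{j,k}\ \Omega^*(Z)\otimes\wedge^jV_1^*\otimes\wedge^kV_2^*,
\]
and we say that an element of the indicated summand has \emph{type} $(j,k)$. The action of $\Gamma$ preserves types. Forms of different types are pointwise orthogonal for every $g_t$, and for $\omega,\eta$ of type $(j,k)$ we have, pointwise,
\begin{equation} \label{scale}
\langle\omega,\eta\rangle_{g_t}=t^{-2(j-k)}\langle\omega,\eta\rangle_{g_1}.
\end{equation}

\begin{lemma} \label{constant}
With notation as above:
\begin{itemize}
\item[(i)] On fibrewise constant forms, $\Delta_t$ preserves types and does not depend on $t$.
\item[(ii)] Every harmonic form on $Y_t$ is fibrewise constant.
\end{itemize}
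\end{lemma}

\begin{proof}
(i) On fibrewise constant forms, $d$ acts through the factor $\Omega^*(Z)$, and so preserves types. The codifferential of $g_t$ commutes with translations, and therefore preserves fibrewise constant forms. On such forms it is characterized by being adjoint to $d$, when tested against fibrewise constant forms of compact support. Different types are orthogonal. On each type, changing $t$ multiplies the $L^2$ inner product by a constant, by \eqref{scale}. Hence the codifferential preserves types and is independent of $t$.

(ii) In case (I), this is the fact that harmonic forms on a flat torus are constant. In case (II), let $U\subset X$ be an open set over which the covering $Z\to X$ is trivial, so that the preimage of $U$ in $Y$ is $U\times T$. Since $T$ is compact and connected, the inclusion of the fibrewise constant forms into all forms on $U\times T$ is a quasi-isomorphism. Both complexes are preserved by multiplication by smooth functions on the base. The Mayer--Vietoris argument, applied to a finite cover of $X$ by such sets, shows that the inclusion is a quasi-isomorphism on $Y$ too.

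Averaging over $T$ commutes with $\Gamma$, and so defines an operator on the forms on $Y$. It commutes with $d$ and is the identity on fibrewise constant forms. By the previous paragraph it therefore induces the identity on $H^*(Y,\R)$. It also commutes with $\Delta_t$. A harmonic form and its average are thus cohomologous harmonic forms, and so they are equal.
\end{proof}

By the Lemma, the space of harmonic $i$-forms on $Y_t$ is independent of $t$, and is the sum of its pieces of the various types. Let $h^i_{j,k}$ be the dimension of the piece of type $(j,k)$. In case (II), the forms of type $(j,k)$ on $Y$ make up the de Rham complex of a local system on $X$, shifted in degree by $j+k$. The quasi-isomorphism just established then gives
\begin{equation} \label{localsystem}
h^i_{j,k}=\dim H^{i-j-k}\big(X,\ \wedge^jV_1^*\otimes\wedge^kV_2^*\big).
\end{equation}

\begin{prop} \label{weights}
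Put $w_i=\sum_{j,k}(j-k)\,h^i_{j,k}$. Then
\[
\rho(Y_t,Y_{1/t})=2\log t\cdot\sum_i w_iu^i.
\]
\end{prop}

\begin{proof}
Neither the space of harmonic $i$-forms nor its integral lattice depends on $t$. Let $D$ be the operator on this space which is $t^{-2(j-k)}$ on the piece of type $(j,k)$. By \eqref{scale}, the $L^2$ inner products satisfy $\langle\omega,\eta\rangle_{g_t}=\langle D\omega,\eta\rangle_{g_1}$. So in passing from $g_1$ to $g_t$, the Gram determinant of any basis is multiplied by $\det D=t^{-2w_i}$. By \eqref{gram} we get $\Reg_i(Y_t)=t^{w_i}\Reg_i(Y_1)$, whence the result.
\end{proof}

\section{A flat example} \label{flat}

In this section we prove the following statement, which supplies Theorem \ref{FlatTheorem}.

\subsection{The construction}

\begin{prop} \label{flatprop}
There is a $6$-manifold $Y$ with flat metrics $g_t$, for $t>0$, such that $Y_t$ and $Y_{1/t}$ are isospectral and
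\[
\rho(Y_t,Y_{1/t})=2\log t\cdot u(1-u)(1+u)^3.
\]
\end{prop}

Let $L=\Z\oplus\Z\oplus2\Z\subset\R^3$. Following \cite{DR}, consider the isometries of $\R^3/L$ given by
\begin{align*}
\tau(x,y,z)&=(-y,\ x,\ z+\tfrac12), & \delta_x(x,y,z)&=(x+\tfrac12,\ -y,\ -z),\\
\delta_y(x,y,z)&=(-x,\ y+\tfrac12,\ 1-z), & \delta_z(x,y,z)&=(\tfrac12-x,\ \tfrac12-y,\ z+1).
\end{align*}
The map $\tau$ has order four. The other three are involutions, and $\delta_x\delta_y=\delta_y\delta_x=\delta_z$. Each of $\tau,\tau^2,\tau^3,\delta_x,\delta_y,\delta_z$ preserves orientation. Each also translates one of the coordinate circles nontrivially, and so has no fixed point. The quotients of $\R^3/L$ by $\langle\tau\rangle$ and by $\langle\delta_x,\delta_y\rangle$ are Tetra and Didi respectively.

We apply \S\ref{rescaling}, case (I), with $T_1=T_2=\R^3/L$ and with $h_1,h_2$ the standard inner product. For $\Gamma$ we take the group of order eight generated by $(\tau,\delta_x)$ and $(1,\delta_z)$. Its elements are
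\begin{equation} \label{eight}
(1,1),\quad(\tau^2,1),\quad(1,\delta_z),\quad(\tau^2,\delta_z),\quad(\tau^{\pm1},\delta_x),\quad(\tau^{\pm1},\delta_y).
\end{equation}
By the preceding remarks, it acts freely on $T_1\times T_2$ and preserves orientation.

\subsection{The spectrum}
Let $\gamma(v)=M_\gamma v+b_\gamma$ be an isometry of $\R^3/L$. The dual lattice is $L^*=\Z\oplus\Z\oplus\frac12\Z$. Computing in the basis of exponentials, we find that the trace of $\gamma^*e^{-s\Delta}$ on functions is
\[
\Theta_\gamma(s)=\sum_{\xi\in L^*,\ M_\gamma\xi=\xi}e^{2\pi\sqrt{-1}\,\xi\cdot b_\gamma}\,e^{-4\pi^2|\xi|^2s}.
\]
Write $\Theta$ for $\Theta_1$, and put
\[
A(s)=\sum_{k\in\Z}(-1)^ke^{-4\pi^2k^2s},\qquad B(s)=\sum_{k\in\Z}(-1)^ke^{-\pi^2k^2s}.
\]
Then
\begin{equation} \label{thetas}
\Theta_{\tau^{\pm1}}=\Theta_{\delta_x}=\Theta_{\delta_y}=A,\qquad\Theta_{\tau^2}=\Theta_{\delta_z}=B.
\end{equation}
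Indeed, the fixed vectors are $(k,0,0)$ for $\delta_x$, are $(0,k,0)$ for $\delta_y$, and are $(0,0,k/2)$ for the other elements, where $k\in\Z$. This gives all the formulas at once, except those for $\tau^{\pm1}$. There the sum is $\sum_k(\pm\sqrt{-1})^ke^{-\pi^2k^2s}$. The terms with $k$ odd cancel in pairs, and the remaining terms give $A$.

Since the bundles of forms on $T$ are trivialized by constant forms, the heat traces of $Y_t$ are given by
\begin{equation} \label{traceformula}
\sum_iu^i\tr\big(e^{-s\Delta_t}\,|\,\Omega^i(Y)\big)=\frac1{\#\Gamma}\sum_{(\gamma,\gamma')\in\Gamma}\det(1+uM_\gamma)\det(1+uM_{\gamma'})\,\Theta_\gamma(s_1)\,\Theta_{\gamma'}(s_2),
\end{equation}
where $s_1=t^{-2}s$ and $s_2=t^2s$. The polynomial $\det(1+uM)$ equals $(1+u)^3$ for the identity, $(1+u)(1-u)^2$ for a half turn, and $(1+u)(1+u^2)$ for a quarter turn. By \eqref{eight} and \eqref{thetas}, eight times the right-hand side of \eqref{traceformula} is therefore
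\begin{align*}
&(1+u)^6\,\Theta(s_1)\Theta(s_2)\ +\ (1+u)^4(1-u)^2\big(B(s_1)\Theta(s_2)+\Theta(s_1)B(s_2)\big)\\
&\quad+(1+u)^2(1-u)^4\,B(s_1)B(s_2)\ +\ 4(1-u^2)^2(1+u^2)\,A(s_1)A(s_2).
\end{align*}
This is symmetric in $s_1$ and $s_2$. Hence $Y_t$ and $Y_{1/t}$ have the same heat trace in every degree, and so they are isospectral.

\subsection{The regulators}
The harmonic forms on $Y_t$ are the $\Gamma$-invariant constant forms on $T_1\times T_2$. Use coordinates $x_\ell,y_\ell,z_\ell$ on $T_\ell$, and put $\sigma_\ell=dx_\ell\wedge dy_\ell$. The constant forms that are fixed by both $(\tau^2,1)$ and $(1,\delta_z)$ make up the algebra generated by $dz_1,\sigma_1,dz_2,\sigma_2$. The element $(\tau,\delta_x)$ fixes $dz_1$ and $\sigma_1$, and negates $dz_2$ and $\sigma_2$. So a basis for the harmonic forms consists of the products of the eight subsets of
\[
\{dz_1,\quad\sigma_1,\quad\sigma_2\wedge dz_2\}.
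\]
These three forms have types $(1,0)$, $(2,0)$ and $(0,3)$. We obtain the following table.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$i$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
types & $(0,0)$ & $(1,0)$ & $(2,0)$ & $(3,0),\,(0,3)$ & $(1,3)$ & $(2,3)$ & $(3,3)$\\ \hline
$w_i$ & $0$ & $1$ & $2$ & $0$ & $-2$ & $-1$ & $0$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent
Thus $\sum w_iu^i=u+2u^2-2u^4-u^5=u(1-u)(1+u)^3$. Proposition \ref{flatprop} now follows from Proposition \ref{weights}. \qed

\begin{rem}
The only property of the determinants in \eqref{traceformula} that was needed for the symmetry is that they agree for $(\tau^2,1)$ and $(1,\delta_z)$. The linear parts of these two elements are conjugate in $\mathrm{O}(6)$. The same proof therefore shows that the connection Laplacians of $Y_t$ and $Y_{1/t}$ have the same spectrum on every tensor bundle.
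\end{rem}

\begin{rem} \label{four}
If one wants isospectrality in just one degree, there is a simpler example, using the observation of \cite{MR} that an element of trace zero does not contribute to the spectrum on $1$-forms. Take $T_1=T_2=\R^2/\Z^2$, and let $\Gamma$ be generated by $(v_1,v_2)\mapsto(v_1+(\frac12,0),-v_2)$. In the analogue of \eqref{traceformula}, only the identity contributes to the coefficient of $u$. So the $4$-manifolds $Y_t$ and $Y_{1/t}$ are $1$-isospectral. Here $w_1=2$, and so $r_1=t^4$.
\end{rem}

\section{An example with hyperbolic monodromy} \label{hyperbolic}

The polynomial of Proposition \ref{flatprop} vanishes to order three at $u=-1$, and this persists on taking products. The Cheeger--M\"uller theorem accounts only for a simple zero. To show that the extra vanishing is accidental we need a second example, which will be a $4$-torus bundle over a non-orientable surface.

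\subsection{The construction}

\begin{prop} \label{hypprop}
There is a $6$-manifold $Y$ with metrics $g_t$, for $t>0$, such that $Y_t$ and $Y_{1/t}$ are isospectral and
\[
\rho(Y_t,Y_{1/t})=4\log t\cdot u^2(1-u^2).
\]
\end{prop}

We begin with two matrices in $\GL_2(\Z)$:
\[
P=\begin{pmatrix}3&1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}9&-55\\1&-6\end{pmatrix};\qquad\det P=-1,\quad\det Q=1.
\]

\begin{lemma} \label{pingpong}
No nonempty reduced word in $P^{\pm1},Q^{\pm1}$ has $1$ as an eigenvalue.
\end{lemma}

\begin{proof}
This is the usual ping-pong argument. On $\mathbf{P}^1(\R)$ we have $P(x)=3+1/x$ and $Q(x)=9-1/(x-6)$. Consider the four disjoint intervals
\[
I_{P^{-1}}=[-1,1],\quad I_P=[2,4],\quad I_{Q^{-1}}=[5,7],\quad I_Q=[8,10].
\]
Each letter $M\in\{P^{\pm1},Q^{\pm1}\}$ maps the complement of $I_{M^{-1}}$ onto the interior of $I_M$.

After conjugating, we may suppose that our word $W=M_1\cdots M_l$ is cyclically reduced. Then $W$ maps $I_{M_1}$ into its own interior, and $W^{-1}$ does the same to the disjoint interval $I_{M_l^{-1}}$. So $W^2$ is not the identity, and it has two distinct fixed points on $\mathbf{P}^1(\R)$. If $W$ had $1$ as an eigenvalue, its other eigenvalue would be $\pm1$, and $W^2$ would be unipotent. But a nontrivial unipotent matrix fixes only one line.
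\end{proof}

\subsubsection{The monodromy}
Let $F$ be the free group on $a,b$. Let $V_1=V_2=\R^2$ and $T_1=T_2=\R^2/\Z^2$, and let $F$ act on $V_\ell$ and $T_\ell$ by $\alpha_\ell$, where
\[
\alpha_1(a)=P,\quad\alpha_1(b)=Q,\qquad\alpha_2(a)=Q,\quad\alpha_2(b)=P.
\]
Let $\widehat F=F\rtimes\langle\iota\rangle$, where $\iota$ has order two and $\iota a\iota=b$. Thus $\widehat F$ is the free product $\langle a\rangle*\langle\iota\rangle\simeq\Z*\Z/2$. The action of $F$ on $V=V_1\oplus V_2$ and on $T=T_1\times T_2$ extends to $\widehat F$, with $\iota$ interchanging the two factors. The determinant of this action on $V$ is a character
\[
o:\widehat F\to\{\pm1\},\qquad o(a)=o(b)=-1,\quad o(\iota)=1.
\]

\subsubsection{The base}
Let $S$ be the connected sum of a Klein bottle $K$ and a $2$-torus $K'$. The fibration of $K$ over the circle gives a surjection $\pi_1K\to\Z$ whose reduction modulo $2$ is the orientation character. Choose also a surjection $\pi_1K'\to\Z/2$. Pinching the neck of the connected sum, we get a surjection
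\[
\pi_1S\longrightarrow\pi_1K*\pi_1K'\longrightarrow\Z*\Z/2=\widehat F,
\]
under which $o$ pulls back to the orientation character of $S$.

Let $Z\to S$ be the corresponding Galois covering. Then $Z$ is a connected orientable surface on which $\widehat F$ acts freely, properly and cocompactly, and $\gamma\in\widehat F$ acts on its orientation by the sign $o(\gamma)$. It follows that the diagonal action of $\widehat F$ on $Z\times T$ preserves orientation.

\subsubsection{The metrics}
Let $g_Z$ be the pullback of any metric on $S$. Choose a Euclidean metric on the vector bundle $F\backslash(Z\times V_1)$ over $F\backslash Z$. This amounts to a smooth family $h_1(z)$ of inner products on $\R^2$ such that $\alpha_1(\gamma)$ carries $h_1(z)$ to $h_1(\gamma z)$, for all $\gamma\in F$. Put $h_2(z)=h_1(\iota z)$. Since $\alpha_2(\gamma)=\alpha_1(\iota\gamma\iota)$, the family $h_2$ has the same property with respect to $\alpha_2$.

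Define $g_t$ by \eqref{gt}. These metrics are $F$-invariant. Since $\iota(z,v_1,v_2)=(\iota z,v_2,v_1)$, we have also
\begin{equation} \label{swap}
\iota^*g_t=g_{1/t}.
\end{equation}
Finally, put
\[
\varepsilon=\det\alpha_1:F\to\{\pm1\},\qquad\Gamma=\ker\varepsilon,\qquad Y=\Gamma\backslash(Z\times T).
\]
We are now in the setting of \S\ref{rescaling}, case (II). Note that $\iota$ normalizes $F$ but does not normalize $\Gamma$, so that \eqref{swap} does not descend to $Y$.

\subsection{The spectrum}
In this subsection forms are complex valued. For a character $\xi$ of $T$, let $\Pi_\xi$ be the projection onto the corresponding Fourier mode:
\[
\Pi_\xi\,\omega=\int_T\overline{\xi(v)}\ v^*\omega\ dv\qquad\big(\omega\in\Omega^*(Z\times T)\big).
\]
Here $v^*$ is pullback by translation, and $dv$ has total mass one. Translations are isometries, so $\Pi_\xi$ commutes with $\Delta_t$. For $\gamma\in\widehat F$, acting linearly on $T$, we have $v^*\gamma^*=\gamma^*(\gamma v)^*$, and therefore
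\begin{equation} \label{permute}
\gamma^*\,\Pi_\xi=\Pi_{\xi\circ\gamma}\,\gamma^*.
\end{equation}
In particular the averaging operator $\Pi_1$ commutes with $\widehat F$.

\begin{lemma} \label{multiplier}
There is a linear involution $C$ of the space of smooth $i$-forms on $Z\times T$ killed by $\Pi_1$, which commutes with every $\Delta_t$ and satisfies
\[
\gamma^*C=\varepsilon(\gamma)\,C\gamma^*\qquad(\gamma\in F).
\]
\end{lemma}

\begin{proof}
Suppose that $\gamma\in F$ fixes a nontrivial character of $T$. Then it fixes a nontrivial character of $T_1$ or of $T_2$, and so $\alpha_1(\gamma)$ or $\alpha_2(\gamma)$ has $1$ as an eigenvalue. By Lemma \ref{pingpong}, $\gamma=1$. Thus $F$ acts freely on the nontrivial characters. Choosing a representative for each orbit, we get signs $c(\xi)\in\{\pm1\}$, for $\xi\neq1$, such that
\[
c(\xi\circ\gamma)=\varepsilon(\gamma)\,c(\xi)\qquad(\gamma\in F).
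\]

Put $C\omega=\sum_{\xi\neq1}c(\xi)\,\Pi_\xi\omega$. The Fourier modes of a smooth form, together with all their derivatives, decay faster than any power of $|\xi|$, uniformly on compact sets. So the series converges in the $C^\infty$ topology, and $\Delta_t$ may be applied term by term. Hence $C$ commutes with $\Delta_t$. Clearly $C^2=1$ on the kernel of $\Pi_1$, and the last assertion follows from \eqref{permute}.
\end{proof}

Fix a degree $i$ and a real number $\lambda$. Let $E(t)$ be the $\lambda$-eigenspace of the Laplacian on the $i$-forms of $Y_t$, regarded as a space of $\Gamma$-invariant forms on $Z\times T$. The projection $\Pi_1$ and the group $F/\Gamma\simeq\{\pm1\}$ act on $E(t)$, and they commute. Hence
\[
E(t)=E^0(t)\oplus E^+(t)\oplus E^-(t).
\]
Here $E^0(t)$ consists of the fibrewise constant forms, while $E^+(t)$ and $E^-(t)$ consist of the forms killed by $\Pi_1$ on which $F$ acts trivially and by $\varepsilon$ respectively. Now:
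\begin{itemize}
\item[-] $E^0(t)$ does not depend on $t$, by Lemma \ref{constant}(i).
\item[-] $C$ interchanges $E^+(t)$ and $E^-(t)$, by Lemma \ref{multiplier}.
\item[-] $\iota^*$ interchanges $E^+(t)$ and $E^+(1/t)$. Indeed, $E^+(t)$ is the space of all $F$-invariant $\lambda$-eigenforms of $\Delta_t$ in degree $i$ that are killed by $\Pi_1$. The map $\iota$ normalizes $F$, commutes with $\Pi_1$, and satisfies \eqref{swap}.
\end{itemize}
Therefore
\[
\dim E(t)=\dim E^0(t)+2\dim E^+(t)=\dim E(1/t),
\]
which proves that $Y_t$ and $Y_{1/t}$ are isospectral.

\subsection{The regulators}
We compute the numbers $w_i$ of Proposition \ref{weights} by means of \eqref{localsystem}, on the closed surface $X=\Gamma\backslash Z$. Its orientation character is the restriction of $o$ to $\Gamma$.

The element $a^2$ lies in $\Gamma$ and satisfies $o(a^2)=1$. By Lemma \ref{pingpong}, $a^2-1$ is invertible on each $V_\ell^*$. So $V_\ell^*$ has no $\Gamma$-invariants, and $V_\ell^*\otimes o$ has no $\Gamma$-coinvariants. Using Poincar\'e duality on $X$, we get
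\[
H^0(X,V_\ell^*)=0,\qquad H^2(X,V_\ell^*)\simeq H_0(X,V_\ell^*\otimes o)=0.
\]
A local system of rank two has Euler characteristic $2\chi(X)$, and so
\[
\dim H^1(X,V_1^*)=\dim H^1(X,V_2^*)=-2\chi(X).
\]

So far the two tori have behaved alike. However, $\Gamma$ acts trivially on $\wedge^2V_1^*$, by its definition, whereas $b\in\Gamma$ acts on $\wedge^2V_2^*$ by $\det P=-1$. Thus
\[
\dim H^0(X,\wedge^2V_1^*)=1,\qquad\dim H^0(X,\wedge^2V_2^*)=0.
\]
Types with $j=k$ contribute nothing to $w_i$. We conclude that $w_0=0$ and
\[
w_1=h^1_{1,0}-h^1_{0,1}=0,\qquad w_2=\big(h^2_{1,0}-h^2_{0,1}\big)+2\big(h^2_{2,0}-h^2_{0,2}\big)=2.
\]
Proposition \ref{weights} and Poincar\'e duality on $Y$ give $w_{6-i}=-w_i$. Hence $\sum w_iu^i=2u^2(1-u^2)$, which completes the proof of Proposition \ref{hypprop}. \qed

\section{Proofs of the main theorems}

It remains to pass to higher dimensions by taking products, and to do a little linear algebra.

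\subsection{Proof of Theorem \ref{FlatTheorem}}
Take the product of the manifolds of Proposition \ref{flatprop}, for $t=\sqrt r$, with a fixed flat torus of dimension $n-6$. By Lemma \ref{product}, we get two isospectral flat metrics on one $n$-manifold, with
\begin{equation} \label{flatn}
\rho=\log r\cdot u(1-u)(1+u)^{n-3}.
\end{equation}
Reading off the coefficient of $u^i$ gives the stated formula for $r_i$. The exponent $\binom{n-3}{i-1}-\binom{n-3}{i-2}$ equals $1$ for $i=1$ and $-1$ for $i=n-1$. For $2\le i\le n-2$, it vanishes only if $(i-1)+(i-2)=n-3$, that is, only if $i=n/2$. \qed

\subsection{Proof of Theorem \ref{MainTheorem}}
If $n$ is odd, \eqref{duality} shows that the left-hand side of \eqref{CM} is $\prod_{i=1}^mr_i^{2(-1)^i}$. This proves (a). If $n\le3$, every choice of exponents falls under (a). So we may suppose that $n\geq6$.

Call $p\in\R[u]$ \emph{realizable} if there is an $n$-manifold on which every real multiple of $p$ occurs as $\rho$ for some pair of isospectral metrics. Let $\mathcal W$ be the real vector space of polynomials $p=\sum_{i=0}^np_iu^i$ such that
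\[
p(0)=0,\qquad u^np(1/u)=-p(u),\qquad p(-1)=0.
\]

\begin{lemma} \label{span}
The space $\mathcal W$ is spanned by realizable polynomials.
\end{lemma}

\begin{proof}
By \eqref{flatn}, the polynomial $u(1-u)(1+u)^{n-3}$ is realizable. It lies in $\mathcal W$ and has $p_1=1$. So it suffices to treat those $p\in\mathcal W$ with $p_1=0$.

Such a $p$ is divisible by $u^2$ and vanishes at $u=\pm1$. Thus $p=u^2(1-u^2)q$, where $q$ satisfies $u^dq(1/u)=q(u)$ with $d=n-6$. On the other hand, by Proposition \ref{hypprop} and Lemma \ref{product}, the element $u^2(1-u^2)P_N$ of $\mathcal W$ is realizable for every $d$-manifold $N$. It is therefore enough to write $q$ as a linear combination of Poincar\'e polynomials of $d$-manifolds.

If $d=0$, then $q$ is constant, and we take $N$ to be a point. If $d>0$, then $q$ is a combination of the polynomials $u^j+u^{d-j}$ for $0\le j\le d$. These are obtained from spheres and their products:
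\[
1+u^d=P_{S^d},\qquad u^j+u^{d-j}=P_{S^j\times S^{d-j}}-P_{S^d}\quad(0<j<d). \qedhere
\]
\end{proof}

Consider now the linear functional $e(p)=\sum_{i=1}^me_ip_i$, so that $\log R=e(\rho)$. The first two conditions defining $\mathcal W$ say that
\[
p=\sum_{i=1}^mp_i\,(u^i-u^{n-i}).
\]
If $n$ is even, the third condition is then automatic, and $p_1,\dots,p_m$ are free coordinates on $\mathcal W$. If $n$ is odd, the third condition is the single equation $\sum_{i=1}^m(-1)^ip_i=0$. It follows that $e$ vanishes on $\mathcal W$ exactly in the cases listed in (a).

In any other case, Lemma \ref{span} provides a realizable $p$ with $e(p)\neq0$. Given $R_0>0$, choose a pair of isospectral metrics on the corresponding manifold with
\[
\rho=\frac{\log R_0}{e(p)}\cdot p.
\]
For this pair $R=R_0$, which proves (b). \qed

\end{document}
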